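\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ci}[1]{$^{\text{\cite{#1}}}$}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\head}[1]{\bigskip\noindent\underline{#1}\par\nopagebreak\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\newcommand{\bq}{\bar q}
\newcommand{\bz}{\bar z}

\begin{document}

\title{Event-by-event duality for intermittency\\ in a jet with running coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peschanski's mapping of a QCD jet onto a \textit{multiplicative} cascade assumes KNO scaling and relates generating functions. For the angular-ordered cascade with running coupling, exact energy conservation and quarks, we prove a duality which holds at high energy for individual events. The factorial moment of rank $q$ of a jet becomes proportional to a moment of its \textit{additive} energy fractions. Both converge to the partition function of one multiplicative cascade, taken at a running rank $\bq$. We obtain the mean moments with their normalization, and the exact range of angles in which the original mapping reproduces them.
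\end{abstract}

\head{1. Introduction: Multiplicative cascades and the running coupling}

In 1986 Bialas and Peschanski\ci{bp} proposed to study multiplicity fluctuations through factorial moments, which filter out the noise due to a finite number of particles. If an event is divided into cells containing $n_i$ particles, the quantity to be averaged is
\begin{equation}
P_q=\sum_i n_i(n_i-1)\cdots(n_i-q+1). \label{P}
\end{equation}
Intermittency is a power-like dependence of its normalized mean on the cell size. It arises when the density $\rho_i$ of a cell is a product of independent random weights along a tree. The counterpart of (\ref{P}) is then the partition function $\sum_i\rho_i^q$.

QCD jets are also intermittent\ci{dd,bmp,ow}, although their vertices share out an additive quantity, the energy. Peschanski\ci{pe} connected the two mechanisms. He inserted KNO scaling\ci{kno} into the jet evolution equation and found the master equation of a multiplicative cascade whose weights are ratios of mean multiplicities. For a frozen coupling these weights are powers of the energy fractions, and the correspondence is now covered by the theory of additive martingales\ci{mart}.

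With a running coupling there is a difficulty. Subjets of the same aperture have different energies, hence different couplings, so the weights along a path are not independent. The mean moments are known in the double-logarithmic approximation (DLA)\ci{ow}, with some next-to-leading\ci{dd} and recoil\ci{mp} corrections. Recent work treats the distribution of the total multiplicity\ci{dw} and its influence on energy correlators\ci{duan}. To our knowledge, the random variables (\ref{P}) themselves have not been determined.

The present paper determines their joint high-energy limit, without assuming KNO scaling. The duality survives, and it holds event by event. However, the rank of the moment has to run together with the coupling.

\head{2. The partition functions of the multiplicative cascade}

Consider a cascade in a time $\tau$, starting from one branch of density 1. A branch of density $\rho$ keeps its density and emits branches of density $\rho W$, $0<W<1$, at the rate $d\tau\,dW/W$. This is the process of Eq.~(17) of Ref.\ci{pe}. Since $\int_0^1W^s\,dW/W=1/s$, the normalized partition function
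\begin{equation}
M_\tau(s)=e^{-\tau/s}\sum_i\rho_i^{\,s},\qquad s>0, \label{M}
\end{equation}
is a positive martingale of mean 1. We need two properties of its limit $M(s)$ as $\tau\to\infty$.

\step{Property \# 1:} Summing the products of the jumps of (\ref{M}), one finds
\[
\frac{d}{d\tau}\av{M_\tau(s)M_\tau(s')}=\frac1{s+s'}\,
\exp\Big[-\tau\Big(\frac1s+\frac1{s'}-\frac1{s+s'}\Big)\Big].
\]
The martingales therefore converge in mean square, and
\begin{equation}
\av{M(s)}=1,\qquad \av{M(s)M(s')}-1=\frac{ss'}{s^2+ss'+s'^2}. \label{cov}
\end{equation}
The same function is known from the DLA correlation of two partons of given energies\ci{dfk,pr}.

\step{Property \# 2:} The map $(\tau,W)\to(\tau/s,W^s)$ preserves the emission rate, so the law of $M(s)$ does not depend on $s$. Summing over the emissions of the initial branch shows that $\zeta(u)=\av{e^{-uM(s)}}$ obeys
\[
\ln\zeta(u)=\int_0^1\frac{dW}W\,\ln\frac1W\;[\zeta(uW)-1].
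\]
This is the KNO distribution of the DLA\ci{dfk}. We denote its moments by $g_q$; for instance $g_2=4/3$.

\head{3. Additive cascading and the running rank}

A parton of energy $E$ and aperture $\Theta$ is labelled by $y=\ln(E\Theta/\Lambda)$. With $\bz=1-z$, the multiplicity generating function of a gluon obeys\ci{book}
\begin{equation}
\partial_y\mathcal Z(y)=\int_0^{1/2}dz\,R(y,z)\,
[\mathcal Z(y+\ln z)\mathcal Z(y+\ln\bz)-\mathcal Z(y)], \label{master}
\end{equation}
where
\[
R(y,z)=a(y+\ln z\bz)\,K(z),\qquad a(k)=\frac bk\,\mathbf 1_{k>\lambda}.
\]
Here $a=2N_c\alpha_s/\pi$ is the one-loop coupling, $b=12N_c/(11N_c-2n_f)$, and $\lambda>0$ is a fixed cut-off. We allow any $b>0$ and any kernel $K\ge0$ such that $K(z)-1/z$ is bounded, and we set
\[
B=\ln2-\int_0^{1/2}\big(K(z)-1/z\big)\,dz .
\]
The kernel $1/(z\bz)$ of Ref.\ci{pe} has $B=0$. The full Altarelli--Parisi kernel $(1-z\bz)^2/(z\bz)$ has $B=11/12$. Quarks are added at the end of Section~4.

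Equation (\ref{master}) describes a branching process in the time $t=\ln(\Theta/\theta)$, where $\theta$ is the angular resolution. The label of each parton decreases at unit speed, and the parton splits at the rate $R\,dz$. For a jet starting at $y=Y$, the partons present at time $t$ have energy fractions $x_i$, with $\sum_i x_i=1$, and labels $y_i=Y-t+\ln x_i$. At fixed $Y$ the rates and the number of partons are bounded.

Our cells are the subjets of aperture $\theta$. Thus $P_q(t)$ is given by (\ref{P}), with $n_i$ the number of final descendants of parton $i$. For real $q>1$ we take $P_q=\sum_i\phi_q(n_i)$, where $\phi_q\ge0$ is any function with $\phi_q(1)=0$ and $\phi_q(n)\sim n^q$. The additive observables are the sums over final partons
\[
S_\omega=\sum_j x_j^{\,\omega}.
\]
In particular $S_0=n$ is the total multiplicity, whose mean is written $N(Y)$.

For $0\le t<Y$, define the \textit{running rank} $\bq\ge q$ by
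\begin{equation}
\frac tY=\frac{\bq^2-q^2-2\ln(\bq/q)}{(\bq-1/\bq)^2}. \label{rank}
\end{equation}
The right-hand side increases from 0 to 1 as $\bq$ goes from $q$ to infinity (see Step~4). We also put
\begin{equation}
\gamma_0=\sqrt{\frac bY},\qquad \omega=\gamma_0\Big(\bq-\frac1{\bq}\Big),\qquad
y_*=Y\Big(\frac{q-1/q}{\bq-1/\bq}\Big)^2, \label{par}
\end{equation}
\[
\Delta=\ln\frac{\bq}q+\frac2{\bq^2+1}-\frac2{q^2+1}.
\]

\medskip\noindent\textbf{Theorem.} \textit{Fix $q>1$, and let $Y\to\infty$ with $t/Y\to\epsilon\in[0,1)$.}

\smallskip\noindent\textit{(a) The mean moment is, up to a factor $1+o(1)$,}
\begin{align}
\av{P_q(t)}\sim{}& g_q\,N(y_*)^q\,\Big(\frac{\bq}q\Big)^{4b/\omega}
\Big(\frac{\bq^2-1}{q^2-1}\Big)^{\frac12-bB}\nonumber\\
&\times\Big(\frac{q^2+1}{\bq^2+1}\Big)^{\frac12}
\Big[1+\frac{2(q^2+1)}{(q^2-1)^2}\,\Delta\Big]^{-\frac12}. \label{mean}
\end{align}
\textit{(b) If moreover $\gamma_0t\to\infty$, then for every $m\ge1$}
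\begin{equation}
\av{\,\left|\frac{P_q(t)}{\av{P_q(t)}}-\frac{S_\omega}{\av{S_\omega}}\right|^m}\longrightarrow0. \label{dual}
\end{equation}
\textit{(c) For finitely many pairs $(q_k,t_k)$ as in (b), with limiting running ranks $\bq_k$,}
\begin{equation}
\Big(\frac n{N(Y)},\frac{P_{q_1}(t_1)}{\av{P_{q_1}(t_1)}},\frac{P_{q_2}(t_2)}{\av{P_{q_2}(t_2)}},\dots\Big)
\longrightarrow\big(M(1),M(\bq_1),M(\bq_2),\dots\big) \label{joint}
\end{equation}
\textit{in law and with all moments.}

\medskip
The leading exponential in (\ref{mean}) is the DLA result of Ochs and Wosiek\ci{ow}, where an equivalent of (\ref{rank}) serves as a saddle-point condition. The first component of (\ref{joint}) is the familiar asymptotic KNO scaling\ci{dfk}. The new statements are the complete prefactor in (\ref{mean}), the identity (\ref{dual}) and the joint limit (\ref{joint}).

\head{4. Derivation of the duality}

We shall show that the fluctuations are produced during an initial time of order $1/\gamma_0$, while the later evolution only selects the rank. Domination by the early generations is known for time-inhomogeneous branching walks\ci{inh}. The tagged parton used below is the spine of branching-process theory\ci{lpp}.

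Throughout, $y\le Y$ and $0\le\omega\le A\gamma_0$ with $A$ fixed. The positive constants $C,c$ and all $O(\cdot)$ terms are uniform in $y$, $Y$ and $\omega$. For $y>\lambda$ define $\gamma$, $s\ge1$, $p$, $v$ and $p_1$ by
\begin{gather}
\gamma=\sqrt{b/y},\qquad \gamma\,(s-1/s)=\omega,\qquad p=\gamma s,\qquad v=1+s^{-2},\nonumber\\
p_1=\frac1{yv}\Big(\frac1{s^2+1}-bB\Big). \label{def}
\end{gather}
Then $s\le A+1$ and
\begin{equation}
p-\omega=\frac{\gamma^2}p,\qquad \frac{s'}s=\frac{s^2-1}{2y(s^2+1)},\qquad
\frac{p'}p=-\frac1{y(s^2+1)}. \label{der}
\end{equation}
We write $\av{\cdot}_y$ for the average in a jet started at $y$. The means $\av{\sum_ig(y_i)}_y$ evolve in time with the generator
\[
Lg(y)=-g'(y)+\int dz\,R(y,z)\,[g(y+\ln z)+g(y+\ln\bz)-g(y)].
\]

\step{Step \# 1: The mean energy moments.} The function $H(y)=e^{\omega y}\av{S_\omega}_y$ obeys $LH=-\omega H$ and equals $e^{\omega y}$ for $y\le\lambda$. We claim that
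\begin{equation}
(\ln H)'=p+p_1+O(y^{-3/2})\qquad(y>\lambda). \label{H}
\end{equation}
The quantity $p+p_1-\omega$ is the known next-to-leading anomalous dimension\ci{book}. What has to be proved is the uniform error bound.

Let $h$ be continuous, with $h=e^{\omega y}$ for $y\le\lambda$ and $(\ln h)'=p+p_1$ above. Since $p+p_1\ge\gamma/2$ for large $y$,
\begin{equation}
h(y-\ell)/h(y)\le Ce^{-\gamma(y)\ell/2}\qquad(0\le\ell\le y-\lambda). \label{tail}
\end{equation}
Emissions with $\ell=\ln(1/z)>y^{2/3}$ thus contribute less than any power of $1/y$ to $\int dz\,R\,h(y-\ell)/h(y)$. For the others, at large $y$, Taylor's formula gives
\begin{equation}
a(y+\ln z\bz)\frac{h(y-\ell)}{h(y)}=\gamma^2e^{-p\ell}
\Big[1+\Big(\frac1y-p_1\Big)\ell+\frac{p'\ell^2}2+O\Big(\frac{(1+\gamma\ell)^4}y\Big)\Big]. \label{taylor}
\end{equation}
The measure $K\,dz$ differs from $d\ell$ on $(0,\infty)$ by a measure of mass $-B$ and density $O(e^{-\ell})$. Hence
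\[
\int dz\,R\,\frac{h(y-\ell)}{h(y)}
=\gamma^2\Big[\frac1p+\frac{1/y-p_1}{p^2}+\frac{p'}{p^3}-B\Big]+O(y^{-3/2}).
\]
By (\ref{def}) and (\ref{der}) the main term equals $p+p_1-\omega$. The recoil term is small, because $|h(y+\ln\bz)/h(y)-1|\le C\gamma z$ and $\int zR\,dz\le C/y$. So $V=\omega+Lh/h$ is $O(y^{-3/2})$ above $\lambda$, and it vanishes below.

Introduce a \textit{tagged parton} $y_t$. It decreases at unit speed, and it jumps to $y+\ln z$ or to $y+\ln\bz$ at the rate $R\,dz$ times the ratio of the new value of $h$ to the old one. Let $J(y,d\ell)$ be the rate of jumps of length $\ell$, $G$ the generator and $\mathbf E$ the expectation. One has $L(hg)=h\,(G+V-\omega)g$, so the Feynman--Kac formula reads
\begin{equation}
\Big\langle\sum_ih(y_i)g(y_i)\Big\rangle_y=e^{-\omega t}h(y)\,
\mathbf E_y\Big[g(y_t)\exp\int_0^tV(y_{t'})\,dt'\Big]. \label{tag}
\end{equation}
For $g=1$ and $t>y$ the left-hand side is $e^{-\omega t}H(y)$. The tagged parton decreases at least at unit speed, so $\int|V|\,dt'\le C$. Therefore $\chi=H/h$ satisfies $c\le\chi\le C$.

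It remains to bound $\Xi(y)=\sup_{\lambda<k\le y}k^{3/2}|\chi'(k)|$. The equation for $H$ gives
\begin{equation}
\chi'(y)=\int J(y,d\ell)\,[\chi(y-\ell)-\chi(y)]+V\chi, \label{chi}
\end{equation}
which bounds $\Xi$ on bounded intervals. Write the right-hand side as $U+\delta$, with
\[
U(y)=\frac1{h(y)}\int_\lambda^y dk\,a(k)h(k)\,[\chi(k)-\chi(y)].
\]
For $\ell\le y/2$, the difference between $J$ and the kernel of $U$ consists of the recoil jumps and of a density $O(e^{-\ell}/y)$. Its absolute first moment is $O(1/y)$. The range $\ell>y/2$ is negligible by (\ref{tail}). Thus
\begin{equation}
|\delta(y)|\le C\mathcal E(y),\qquad \mathcal E(y)=y^{-3/2}\big(1+\Xi(y)/y\big). \label{delta}
\end{equation}
Put $I(y)=\int_\lambda^yah\,dk$, so that $0\le I\le C\gamma h$. Differentiation gives
\[
(hU)'=-I\chi'=-(I/h)\,hU-I\delta .
\]
The first term is a damping term and $U(\lambda)=0$, so $|hU|\le\int_\lambda^yI|\delta|\,dk$. With (\ref{tail}) this yields $|U|\le C\mathcal E$. We obtain $y^{3/2}|\chi'|\le C(1+\Xi/y)$, hence $\Xi\le C$. This proves (\ref{H}).

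For $\omega=0$, Eq.~(\ref{H}) gives $N(y)\sim N_0\,y^{1/4-bB/2}e^{2\sqrt{by}}$ with a constant $N_0>0$. From now on the parton is tagged with $H$ in place of $h$, so that $V=0$ in (\ref{tag}). The estimates (\ref{tail}) and (\ref{taylor}) hold for $H$ as well, and they give
\begin{equation}
\int J(y,d\ell)\,\ell^j=\frac{j!\,\gamma^2}{p^{j+1}}\,\big(1+O(\gamma)\big),\qquad j=1,2,3. \label{jump}
\end{equation}

\step{Step \# 2: Higher moments.} For each integer $m\ge1$,
\begin{equation}
F_m(y)\equiv e^{m\omega y}\av{S_\omega^m}_y\le C_mH(y)^m. \label{mom}
\end{equation}
Indeed, for $m\ge2$ one has $(L+m\omega)F_m=-\Sigma_m$, with
\[
\Sigma_m=\sum_{j=1}^{m-1}\binom mj\int dz\,R\,F_j(y+\ln z)F_{m-j}(y+\ln\bz).
\]
By induction and (\ref{tail}), $\Sigma_m\le C\gamma H^m$. On the other hand, the expansion of Step~1 gives
\begin{equation}
(L+m\omega)H^m=-\big[(m-1/m)\,\gamma/s+O(1/y)\big]H^m. \label{super}
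\end{equation}
Choose $y_0$, and then $D$, so large that $g=F_m-DH^m$ is negative for $y\le y_0$ and $(L+m\omega)g>0$ for $y>y_0$. At a first zero of $g$, the definition of $L$ would give $(L+m\omega)g\le0$. So $g$ has no zero, and (\ref{mom}) follows.

\step{Step \# 3: The early cascade.} Let $\omega$ vary with $Y$ so that $s(Y)\to s_0$. Fix $\tau$ and stop the jet at $t_0=\tau/\gamma_0$. Call $\mathcal F$ its history, and give its partons the weights
\[
w_i=e^{\omega t_0}H(y_i)/H(Y),\qquad \sum_iw_i=\frac{\av{S_\omega|\mathcal F}}{\av{S_\omega}}.
\]
Since $y_i\le Y-t_0$, Eqs.~(\ref{H}) and (\ref{tail}) give $w_i\le Ce^{-\tau/s_0}$ for large $Y$, with $C$ independent of $\tau$.

Suppose that $X=\sum_iX_i$, where $X_i$ depends only on subjet $i$ and $\av{X_i^2|\mathcal F}\le Cw_i^2$. The subjets are independent given $\mathcal F$, so
\begin{equation}
\av{(X-\av{X|\mathcal F})^2}\le C\Big\langle\sum_iw_i^2\Big\rangle\le Ce^{-\tau/s_0}. \label{freeze}
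\end{equation}
By (\ref{mom}) this applies to $X=S_\omega/\av{S_\omega}$.

Next set $\rho_i=x_i^{\gamma_0}$, and keep only the partons with $\rho_i\ge\eta$, for a fixed $\eta\in(0,1)$. Their labels are $Y-O(\sqrt Y)$, and (\ref{H}) gives, uniformly,
\[
w_i=e^{-\tau/s_0}\rho_i^{\,s_0}\,(1+o(1)).
\]
Regard the harder daughter at each vertex as the continuation of its parent. In the variables $\tau$ and $W=z^{\gamma_0}$, the rate of emission of the softer one is
\[
\gamma_0^{-2}\,a(y+\ln z\bz)\,zK(z)\,\mathbf 1_{z\le1/2}\ d\tau\,\frac{dW}W .
\]
For $\eta\le W<1$ the coefficient of $d\tau\,dW/W$ is bounded and tends to 1. The recoil from all emissions lowers $\ln\rho$ at the mean rate $\int R\,|\ln\bz|\,dz=O(1/Y)$ per unit of $\tau$. The retained tree has bounded branching rates, and it therefore converges in law to the finite tree formed by the branches with $\rho\ge\eta$ in the cascade of Section~2.

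By (\ref{tag}), the mean weight of the discarded partons is the probability that the jumps of the tagged parton before $t_0$ add up to more than $\gamma_0^{-1}\ln(1/\eta)$. Equation (\ref{jump}) and Markov's inequality give
\begin{equation}
\Big\langle\sum_{\rho_i<\eta}w_i\Big\rangle\le\frac{C\tau}{\ln(1/\eta)}. \label{discard}
\end{equation}
Let $Y\to\infty$, then $\eta\to0$, then $\tau\to\infty$. We conclude that
\begin{equation}
S_\omega/\av{S_\omega}\longrightarrow M(s_0) \label{Slim}
\end{equation}
in law. The retained tree does not depend on $\omega$, so the convergence is joint for finitely many choices of $\omega$. By (\ref{mom}) all moments converge. The case $\omega=0$ proves KNO scaling, and in particular
\begin{equation}
f(y)\equiv\av{\phi_q(n)}_y\sim g_qN(y)^q\qquad(y\to\infty). \label{f}
\end{equation}

\step{Step \# 4: The motion of the tagged parton.} Now take $\omega$ from (\ref{par}), so that $s(Y)=\bq$, $s(y_*)=q$ and $y_*\ge cY$. By (\ref{jump}) the mean speed of the tagged parton is $v+O(\gamma)$. From (\ref{def}),
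\begin{equation}
\frac{dy}v=\frac{2b}{\omega^2}\Big(s-\frac1s\Big)ds. \label{dy}
\end{equation}
Thus Eq.~(\ref{rank}) says that $\int_{y_*}^Ydy/v=t$. This integral increases with $\omega$, because $y_*$ and $v$ both decrease. This is the monotonicity stated after (\ref{rank}).

Start the tagged parton at any point $Y-O(\sqrt Y)$ and let it run for a time $t_1=t-O(\sqrt Y)$. Put $T(y)=\int_\lambda^ydk/v(k)$, with $v=1$ below $\lambda$. For a jump we have $T(y)-T(y-\ell)=\ell/v+O(\ell^2/y)$. Hence $GT=-1+O(\gamma)$ above $\lambda$, and $GT=-1$ below. Since $\int\gamma(y_{t'})\,dt'\le C\sqrt Y$ along the part of any path above $\lambda$,
\begin{equation}
T(y_{t'})=T(Y)-t'+\mathcal M_{t'}+O(\sqrt Y), \label{T}
\end{equation}
where $\mathcal M$ is a martingale starting at 0.

By (\ref{jump}), the predictable variance of $\mathcal M$ grows above $\lambda$ at the rate
\[
\frac{2}{\gamma s^3v^2}\,\big(1+O(\gamma)\big)\le C\sqrt Y .
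\]
Doob's inequality then confines $y_{t'}$, in probability, to a distance $O(Y^{3/4})$ from the solution of $\dot y=-v$ issued from $Y$. The total predictable variance is therefore $\int_{y_*}^Y2\,dy/(\gamma s^3v^3)+o(Y^{3/2})$ in probability. The expected sum of the absolute cubes of the jumps is $O(Y^2)=o(Y^{9/4})$.

We apply to $\mathcal M/Y^{3/4}$ the martingale central limit theorem\ci{js}: if the predictable variance converges in probability to a constant, and the expected sum of the absolute cubes of the jumps tends to zero, the limit is a centred Gaussian with that variance. Inverting (\ref{T}), we find that $(y_{t_1}-y_*)/Y^{3/4}$ tends to a centred Gaussian of variance $\lim\sigma^2/Y^{3/2}$, where by (\ref{dy})
\begin{equation}
\sigma^2=v(y_*)^2\,\frac{4b}{\omega^3}\int_q^{\bq}\frac{(s^2-1)^2}{s(s^2+1)^2}\,ds
=(1+q^{-2})^2\,\frac{4b}{\omega^3}\,\Delta. \label{sigma}
\end{equation}
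The limiting variance vanishes if $\epsilon=0$. The limit does not depend on the shifts $O(\sqrt Y)$ of the starting point and of the duration.

\step{Step \# 5: The factorial moments.} From (\ref{H}),
\begin{equation}
\frac d{dy}\ln\frac{N^q}H=(q-s)\gamma+O(1/y). \label{slope}
\end{equation}
The main term is positive below $y_*$ and negative above. For $y\le y_*/2$ it exceeds $c\gamma$, and on $[y_*/2,Y]$ the error term has a bounded integral. With $\beta=f(y_*)/H(y_*)$, it follows that
\begin{equation}
N(y)^q\le C\beta H(y)\qquad(\lambda<y\le Y). \label{dom}
\end{equation}
Also $f=0$ for $y\le\lambda$, since $\phi_q(1)=0$. So $\varphi=f/(\beta H)$ is bounded for all $y\le Y$. For $y-y_*=O(Y^{3/4})$, Eqs.~(\ref{f}) and (\ref{slope}) give
\[
\varphi(y)=e^{-\kappa(y-y_*)^2/2}+o(1),\qquad
\kappa=(\gamma s')(y_*)=\frac{\omega^3}{2b}\,\frac{q^4}{(q^2-1)^2(q^2+1)}.
\]
By (\ref{tag}) and Step~4,
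\begin{equation}
\av{P_q(t)}=\beta H(Y)e^{-\omega t}\,\mathbf E_Y\varphi(y_t)
\sim f(y_*)\,\frac{H(Y)e^{-\omega t}}{H(y_*)}\,(1+\kappa\sigma^2)^{-1/2}. \label{Pmean}
\end{equation}
The middle factor follows from (\ref{H}) and (\ref{dy}), using
\[
\int_{y_*}^Yp\,dy-\omega t=\frac{4b}\omega\ln\frac{\bq}q,\qquad
\int_{y_*}^Yp_1\,dy=\Big[\frac12\ln\frac{s^2-1}{s^2+1}-bB\ln(s^2-1)\Big]_q^{\bq}.
\]
This proves part (a).

Consider next a jet started at any $y\le Y$ and observed at any time $t'$. Condition on its partons at that time, and apply Minkowski's inequality, the bound (\ref{mom}) for the multiplicity, and (\ref{dom}). This gives the first inequality in
\begin{equation}
\av{P_q(t')^m}_y\le C\beta^m\Big\langle\Big(\sum_iH(y_i)\Big)^m\Big\rangle_y
\le C\big(\beta e^{-\omega t'}H(y)\big)^m. \label{Pmom}
\end{equation}
The second follows from Jensen's inequality and (\ref{mom}), because $e^{\omega t'}\sum_iH(y_i)$ is a conditional mean of $e^{\omega y}S_\omega$.

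Assume $\gamma_0t\to\infty$, so that $t>t_0$ for large $Y$, and let $X=P_q(t)/\av{P_q(t)}$. Equations (\ref{Pmean}) and (\ref{Pmom}), with $t'=t-t_0$, show that (\ref{freeze}) applies to $X$. Moreover
\[
\av{X|\mathcal F}=\sum_iw_i\,\frac{\mathbf E_{y_i}\varphi(y_{t-t_0})}{\mathbf E_Y\varphi(y_t)}.
\]
The ratios are bounded, and by Step~4 they tend to 1 uniformly for $\rho_i\ge\eta$. By (\ref{discard}), $\av{X|\mathcal F}-\sum_iw_i$ tends to zero in mean absolute value. Applying (\ref{freeze}) to $X$ and to $S_\omega/\av{S_\omega}$, we get
\[
\limsup_{Y\to\infty}\av{\,\big|X-S_\omega/\av{S_\omega}\big|\,}\le Ce^{-\tau/(2s_0)}
\]
for every $\tau$. This is (\ref{dual}) for $m=1$. All moments of both variables are bounded, by (\ref{mom}) and (\ref{Pmom}), so (b) holds for every $m$. Part (c) follows from (b) and (\ref{Slim}). \hfill$\square$

\step{Extension to quarks:} Let $r=C_F/N_c$. Add gluon emission by a quark and pair creation by a gluon, with the rates
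\[
a(y+\ln z\bz)\,r\,\frac{1+\bz^2}{2z}\,dz,\qquad
a(y+\ln z\bz)\,\frac{n_f}{4N_c}(z^2+\bz^2)\,dz,\qquad 0<z<1.
\]
\textit{The theorem remains true for a gluon jet, with $B$ replaced by $B+n_f(1-2r)/(6N_c)$.} Below, $B$ has this new value, and the subscripts $G$ and $F$ refer to gluons and quarks.

In Step~1 take $h_G=h$. Take $h_F/h=r\,e^{(B-3/4)p}$ for $y\ge\lambda+1$ and $h_F/h=1$ for $y\le\lambda$, with linear interpolation in between. Pair creation adds $\gamma^2n_f(2r-1)/(6N_c)+O(y^{-3/2})$ to $V_G$, which the change of $B$ compensates. The quark kernel has $3/4$ in place of $B$, so
\[
V_F=\omega-p-p_1+e^{-(B-3/4)p}\big[p+p_1-\omega+\gamma^2(B-\tfrac34)\big]+O(y^{-3/2}).
\]
This is $O(y^{-3/2})$ by (\ref{der}). Hence $\chi_G$ and $\chi_F$ lie between positive constants.

Let $\Xi$ be the supremum over both species, and put $d=\chi_F-\chi_G$. With $U$ built from $\chi_G$, Eq.~(\ref{chi}) becomes
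\[
\chi_G'=U+O(\mathcal E+|d|/y),\qquad
\chi_F'=(1+O(\gamma))\,(U-d\,I/h)+O(\mathcal E+|d|/y).
\]
One has $I/h=\gamma/s+O(1/y)$ and, directly from the definition, $|U|\le Cy^{-3/2}(1+\Xi)$. Subtraction gives
\[
d'=-\big(\gamma/s+O(1/y)\big)d+O(y^{-3/2}+\Xi y^{-2}),
\]
whence $|d|\le C(y^{-1}+\Xi y^{-3/2})$. So (\ref{delta}) and the bound $|U|\le C\mathcal E$ persist, and $y^{3/2}|\chi'_{F,G}|\le C(1+\Xi/\sqrt y)$. Again $\Xi\le C$. Therefore (\ref{H}) and (\ref{jump}) hold for both species, and $H_F/H_G=r+O(\gamma)$.

In Step~2 compare the moments of both species with $DH_G^m$; for a quark, $1/m$ becomes $r/m$ in (\ref{super}). In Step~3 pair creation has a rate $O(\gamma_0)$ per unit of $\tau$ and disappears in the limit. Step~4 uses only (\ref{jump}). In Step~5, $\varphi_F$ is bounded like $\varphi_G$. While $y\ge y_*/2$, the tagged parton turns into a quark at a rate $O(1/Y)$ and back at a rate at least $c\gamma_0$. It thus ends as a gluon with probability tending to 1, which completes the proof.

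The same argument covers a quark jet when $\gamma_0t\to\infty$. Formula (\ref{mean}), written with the gluon multiplicity $N$, is multiplied by $r$, and (\ref{dual}) is unchanged. In (\ref{joint}) the initial branch emits at the rate $r\,d\tau\,dW/W$ and the sum (\ref{M}) is divided by $r$. The covariance (\ref{cov}) is then divided by $r$.

\head{5. Application to intermittency in QCD jets}

Let us compare the theorem with the mapping of Ref.\ci{pe}, applied to the gluon equation (\ref{master}). In that cascade all branches split at time $t'$ with the rate $R(y,z)$ taken at the common value $y=Y-t'$. The weights are $N(y+\ln z)/N(y)$ and $N(y+\ln\bz)/N(y)$. At time $t$, a branch of density $\rho$ carries a KNO multiplicity of mean $\rho N(Y-t)$. By the expansion of Step~1, its prediction for $\av{P_q(t)}$ is
\begin{align*}
\Pi_q(t)&=g_qN(Y-t)^q\exp\int_{Y-t}^Y\big(\gamma/q+O(1/y)\big)\,dy\\
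&=g_qN(Y)^q\exp\Big[-\Big(q-\frac1q\Big)\int_0^t\gamma(Y-t')\,dt'+O(t/Y)\Big].
\end{align*}
This exponent is the one of Ref.\ci{bmp}.

According to (\ref{Pmean}), the true exponent is $\int_{y_*}^Y(p-q\gamma)\,dy-\omega t$, up to $O(t/Y)+o(1)$. This expression is stationary in $y_*$, and also in $\omega$ because $\partial p/\partial\omega=1/v$. Its derivative in $t$ is therefore $-\omega=-(q-1/q)\gamma(y_*)$, and
\begin{equation}
\ln\frac{\Pi_q(t)}{\av{P_q(t)}}=\Big(q-\frac1q\Big)\int_0^t\big[\gamma(y_*(t'))-\gamma(Y-t')\big]dt'+O(t/Y)+o(1). \label{comp}
\end{equation}
By Step~4, $Y-t'-y_*(t')$ lies between $t'/\bq^2$ and $t'/q^2$. The integral is thus positive and of exact order $t^2Y^{-3/2}$. In particular, for $t=\xi Y^{3/4}$,
\begin{equation}
\frac{\Pi_q(t)}{\av{P_q(t)}}\longrightarrow\exp\Big[\sqrt b\ \frac{q^2-1}{4q^3}\ \xi^2\Big]. \label{thr}
\end{equation}
\textit{In the range of the theorem, the original mapping gives the correct moments if and only if $t=o(Y^{3/4})$.} For $t\gg Y^{3/4}$ it overestimates them by a diverging factor. We close with three remarks.

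i) By Property 2, every $P_q(t)/\av{P_q(t)}$ with $\gamma_0t\to\infty$ has the same limiting distribution as $n/N$. The running rank shows up in the correlations. By (\ref{cov}), for quark and gluon jets alike,
\begin{equation}
\mathrm{Corr}\big(n,P_q(t)\big)\longrightarrow\frac{3\bq}{1+\bq+\bq^2}. \label{corr}
\end{equation}
Moments with equal $\bq$ become proportional in each event. For example, $q=2$ runs to $\bq=3$ at $\epsilon=\frac9{64}(5-2\ln\frac32)\simeq0.59$. The number of pairs at that resolution then fixes the number of triplets at $\sqrt Y\ll t\ll Y$. Its correlation (\ref{corr}) has dropped from $6/7$ to $9/13$.

ii) No other choice of independent weights can remove the running of the rank. Take any cascade whose weights are independent of the past, with a law that may depend on $t$ and $Y$ but not on the branch. This includes all the multiplicative cascades of Ref.\ci{pe}. Its normalized partition function of rank $q$ is a martingale. Its values $X,X'$ at times $\epsilon Y<\epsilon'Y$, with $0<\epsilon<\epsilon'<1$, hence obey $\av{X'g(X)}=\av{Xg(X)}$ for bounded continuous $g$.

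Suppose that $(X,X')$ had the limit law $(M(\bq),M(\bq'))$ found for the jet. All these variables are non-negative with mean 1, so they are uniformly integrable and the identity passes to the limit. Letting $g(x)$ increase to $x$ gives $\av{M(\bq)M(\bq')}=4/3$. This contradicts (\ref{cov}), since $\bq\ne\bq'$.

iii) The theorem concerns the parton cascade at fixed rank and $Y\to\infty$, with subjets as cells. Energy is conserved exactly at each vertex, but in this limit the hard part of the kernel enters only through $B$ and $N_0$. We have not estimated the corrections at present energies, where recoil effects are known to be large\ci{mp,dw}, nor those due to hadronization.

\begin{thebibliography}{99}
\bibitem{bp} A. Bialas and R. Peschanski, \textit{Nucl. Phys.} \textbf{B273} (1986) 703; \textbf{B308} (1988) 857.

\bibitem{dd} Yu.L. Dokshitzer and I.M. Dremin, \textit{Nucl. Phys.} \textbf{B402} (1993) 139.

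\bibitem{bmp} Ph. Brax, J.-L. Meunier and R. Peschanski, \textit{Z. Phys.} \textbf{C62} (1994) 649.

\bibitem{ow} W. Ochs and J. Wosiek, \textit{Phys. Lett.} \textbf{B305} (1993) 144; ``Angular structure of QCD jets'', hep-ph/9412384.

\bibitem{pe} R. Peschanski, ``On dual descriptions of intermittency in a jet'', hep-ph/9605384.

\bibitem{kno} Z. Koba, H.B. Nielsen and P. Olesen, \textit{Nucl. Phys.} \textbf{B40} (1972) 317; A.M. Polyakov, \textit{Sov. Phys. JETP} \textbf{32} (1971) 296.

\bibitem{mart} J.-P. Kahane and J. Peyri\`ere, \textit{Adv. Math.} \textbf{22} (1976) 131; J.D. Biggins, \textit{J. Appl. Probab.} \textbf{14} (1977) 25; J. Bertoin and A. Rouault, \textit{J. London Math. Soc.} \textbf{72} (2005) 91.

\bibitem{mp} J.-L. Meunier and R. Peschanski, ``Energy conservation constraints on multiplicity correlations in QCD jets'', hep-ph/9603294.

\bibitem{dw} Yu.L. Dokshitzer and B.R. Webber, \textit{JHEP} \textbf{08} (2025) 168, arXiv:2505.00652.

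\bibitem{duan} P. Duan, W. Ke, G.-Y. Qin and L. Wang, ``Uncover the correlation between jet energy correlators and multiplicity fluctuations'', arXiv:2604.01102.

\bibitem{dfk} Yu.L. Dokshitzer, V.S. Fadin and V.A. Khoze, \textit{Z. Phys.} \textbf{C18} (1983) 37. For KNO scaling see also A. Bassetto, M. Ciafaloni and G. Marchesini, \textit{Nucl. Phys.} \textbf{B163} (1980) 477.

\bibitem{pr} R. P\'erez-Ramos, hep-ph/0607223.

\bibitem{book} Yu.L. Dokshitzer, V.A. Khoze, A.H. Mueller and S.I. Troyan, ``Basics of Perturbative QCD'' (Editions Fronti\`eres, 1991).

\bibitem{inh} A. Bovier and L. Hartung, ``The extremal process of two-speed branching Brownian motion'', arXiv:1308.1868; Q. Wu, ``On partition functions for time-inhomogeneous branching random walks'', arXiv:2603.14302.

\bibitem{lpp} R. Lyons, R. Pemantle and Y. Peres, \textit{Ann. Probab.} \textbf{23} (1995) 1125.

\bibitem{js} J. Jacod and A.N. Shiryaev, ``Limit Theorems for Stochastic Processes'', 2nd ed. (Springer, 2003), Chapter VIII, Section 3.
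\end{thebibliography}
\end{document}
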